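\documentclass[english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{babel,geometry,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lim}{\mathcal{E}}
\newcommand{\Acc}{\operatorname{Acc}}

\begin{document}

\title{Critical bootstrap percolation without a critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We run a monotone two-state cellular automaton on the torus $\Z_n^d$ from a random set of infected sites, and consider the density $p_c(n)$ at which the whole torus becomes likely to be infected. For a critical automaton, the universality theorem of Balister, Bollob\'as, Morris and Smith gives an integer $2\le r\le d$ such that $p_c(n)=(\log_{(r-1)}n)^{-\Theta(1)}$. In dimension two the term $\Theta(1)$ always converges. We prove that for every $2\le r<d$ it need not converge. Its set of accumulation points obeys a computability constraint. Conversely, within explicit windows, every interval obeying this constraint is realized. Thus the exponent may fail to exist, it may be any small enough positive limit-computable real, and its existence is undecidable. The same construction gives a supercritical automaton on $\Z^2$ whose infection time has no exponent.
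\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bootstrap percolation is a cellular automaton on $\Z^d$ with two states, healthy and infected, whose rule is monotone and never heals a site. It is described by an update family $\U$, a finite list of finite subsets of $\Z^d\setminus\{0\}$: a site $x$ becomes infected once $x+X$ is infected for some $X\in\U$. These automata are basic models of nucleation and growth. They were introduced in this generality by Bollob\'as, Smith and Uzzell~\cite{BSU15}.

The dynamics is deterministic, and the randomness lies in the initial set, which contains each site independently with probability $p$. On the torus $\Z_n^d$, the critical probability $p_c(\Z_n^d,\U)$ is the value of $p$ for which every site is eventually infected with probability $1/2$. The main problem of the subject is to describe its behaviour for large $n$.

The coarse behaviour is now known for all families. They are divided into supercritical, critical and subcritical ones, by~\cite{BSU15,BBPS16} in the plane and by Balister, Bollob\'as, Morris and Smith~\cite{BBMSa,BBMSb,BBMSc} in every dimension. A critical family has a \emph{resistance} $r\in\{2,\dots,d\}$, and
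\[
p_c(\Z_n^d,\U)=\bigl(\log_{(r-1)}n\bigr)^{-\Theta(1)},
\]
where $\log_{(r)}$ is the $r$ times iterated logarithm. This leaves open whether every critical family has an exponent, that is, whether $\Theta(1)$ can be replaced by $\alpha+o(1)$ for a constant $\alpha$ depending on $\U$.

The answer is positive in all the cases that we know to have been solved. For the $r$-neighbour model the exponent is $d-r+1$~\cite{AL88,CC99,CM02}, and even the leading constant is known~\cite{Hol03,BBDM12}. Various anisotropic models in dimension three are treated in~\cite{EF12,Bla20}. In the plane, Bollob\'as, Duminil-Copin, Morris and Smith~\cite{BDMS23} proved that every critical family has an exponent, equal to the inverse of an integer. Computing this integer is possible but NP-hard~\cite{HM20}.

The closest earlier work is an announcement in~\cite{BBMSa}: when $r<d$, the exponent cannot in general be computed from the rules. We have not seen the proof, but the idea that the exponent can depend on a computation is due to those authors. Uncomputability is compatible with the exponent always existing, and to our knowledge no critical family without an exponent was known.

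In this article we answer the question in the negative, for every $2\le r<d$. We study the set $\Lim(\U)$ of accumulation points of the term $\Theta(1)$. Section~\ref{sec:constraints} records a constraint on this set: its extremities are the lower and upper limits of a computable sequence. In Section~\ref{sec:realization} we prove the main result (Theorem~\ref{thm:main}). For every integer $\kappa\ge1000$, each subinterval of $[3/\kappa,7/(2\kappa)]$ which satisfies the constraint is equal to $\Lim(\U)$ for some critical family of dimension $d$ and resistance $r$. For example, there is a family on $\Z^3$ whose critical probability is $(\log n)^{-0.003+o(1)}$ along one sequence of sizes and $(\log n)^{-0.0035+o(1)}$ along another. Corollary~\ref{cor:main} deduces which small reals are exponents, and shows that the existence of the exponent is undecidable.

The proof takes its key idea from the work of Marsan and Sablik~\cite{MS24} on zero-noise limits of perturbed cellular automata, which itself builds on~\cite{HS18}. In their construction, a special symbol that only the noise can create starts a Turing machine. The machine works in a thin zone, which errors are unlikely to hit, and displays its output on a much larger zone. The smaller the noise, the later the stage of the computation that is observed. We use the initial density $p$ in the same way. The difficulty is that our automaton has two states, is monotone and cannot erase anything. In particular the rule of~\cite{MS24} by which the younger of two colliding computations deletes the older is not available. We instead let the computations overlap, using a superimposed code in the spirit of~\cite{KS64}, and we let their output act only through the area it covers. To pass from the plane to higher dimensions we use the lemma of Aizenman and Lebowitz~\cite{AL88} and the slicing method of Cerf and Cirillo~\cite{CC99}, in a form close to~\cite{Hol06}. Both are reproved here for our families.

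Section~\ref{sec:plane} returns to the plane. Critical families have an exponent there, but we show that the infection time of a supercritical family need not have one.

Two questions are left open. Our construction needs two dimensions for the computation, so it says nothing about $r=d\ge3$. We also do not know which sets $\Lim(\U)$ occur outside the windows $[3/\kappa,7/(2\kappa)]$.

\section{Notion of exponent for monotone cellular automata}

\subsection{Update families}

Distances are taken in the supremum norm $|\cdot|$. A \emph{box} is a product of integer intervals, and its \emph{sides} are their cardinalities.

An \emph{update family} $\U$ is a finite collection of finite nonempty subsets of $\Z^d\setminus\{0\}$, called \emph{rules}. Starting from $A_0=A$, one sets
\[
A_{t+1}=A_t\cup\{x: x+X\subset A_t\text{ for some }X\in\U\}.
\]
For a finite set $P$ and a site $y$, we write $P\Rightarrow y$ for the rule $P-y$. It is discarded if $y\in P$.

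Let $Q$ be a subset of $\Z^d$ or of the torus $\Z_n^d$. We denote by $[A]_Q$ the set of sites eventually infected when one starts from $A\cap Q$ and only infects sites of $Q$. It is increasing in $A$ and in $Q$. The set $Q$ is \emph{filled} if $[A]_Q=Q$. This event depends only on $A\cap Q$, and a union of filled sets is filled.

From now on $A$ contains each site independently with probability $p$. The \emph{critical probability} is
\[
p_c(\Z_n^d,\U)=\inf\{p:\Prob_p(\Z_n^d\text{ is filled})\ge1/2\}.
\]

\subsection{Universality classes}

A unit vector $u$ is \emph{stable} if no rule is contained in $\{x:\langle x,u\rangle<0\}$. The family is \emph{supercritical} if some open hemisphere contains no stable direction. It is \emph{critical} if it is not supercritical and, in some hemisphere, the set of stable directions has empty interior.

\begin{thm}[\cite{BBMSa,BBMSb}]\label{thm:univ}
For every critical family $\U$ on $\Z^d$ there is an integer $r\in\{2,\dots,d\}$, its resistance, such that $p_c(\Z_n^d,\U)=(\log_{(r-1)}n)^{-\Theta(1)}$.
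\end{thm}

We use this theorem only to identify the resistance. All the estimates on our families are proved below.

\subsection{The set of limit exponents}

\begin{defn}
Let $\U$ be critical with resistance $r$. Its set of \emph{limit exponents} is the set of accumulation points
\[
\Lim(\U)=\Acc_{n\to\infty}(e_n),\qquad\text{where}\quad e_n=\frac{-\log p_c(\Z_n^d,\U)}{\log_{(r)}n}.
\]
If $\Lim(\U)=\{\alpha\}$, then $\alpha$ is the \emph{exponent} of $\U$. Otherwise $\U$ is \emph{chaotic}.
\end{defn}

\section{Computability constraints}\label{sec:constraints}

By Theorem~\ref{thm:univ}, $\Lim(\U)$ is a nonempty compact subset of $(0,\infty)$. There are only countably many families, so most such sets are not realized.

\begin{defn}
An interval $[\alpha,\alpha']$ is \emph{computably approached} if $\alpha=\liminf x_m$ and $\alpha'=\limsup x_m$ for some computable sequence of rationals $(x_m)$. When $\alpha=\alpha'$, this says that $\alpha$ is \emph{limit-computable}.
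\end{defn}

\begin{prop}\label{prop:constraint}
For every critical family $\U$, the convex hull of $\Lim(\U)$ is computably approached.
\end{prop}

\begin{proof}
The probability that $\Z_n^d$ is filled is a polynomial in $p$ with integer coefficients, which can be computed by running the automaton from every initial set. It increases strictly from $0$ to $1$ on $[0,1]$. Hence $p_c(\Z_n^d,\U)$ can be computed to any precision, and for large $n$ one can compute a rational $x_n$ with $|x_n-e_n|\le1/n$.
\end{proof}

\section{Theorem of realization}\label{sec:realization}

In suitable windows, this is the only constraint on an interval of limit exponents.

\begin{thm}\label{thm:main}
Let $2\le r<d$ and $\kappa\ge1000$ be integers, and let $I\subset[3/\kappa,7/(2\kappa)]$ be a computably approached interval. There is a critical update family $\U$ on $\Z^d$, of resistance $r$, such that $\Lim(\U)=I$.
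\end{thm}

\begin{rem}
The restriction $r<d$ cannot simply be removed, since no critical family on $\Z^2$ is chaotic~\cite{BDMS23}.
\end{rem}

Fix $\kappa$, $I$, and a computable sequence $(x_m)$ approaching $I$. Let $\gamma_m$ be the point of $[0,1/2]$ nearest to $\kappa x_m-3$. Put
\[
k=\lfloor\kappa/2\rfloor+1,\qquad j=\kappa-k,
\]
so that $\kappa/2-1\le j<k$ and $2k-1\ge\kappa$. Implicit constants may depend on these data and on the dimension.

\subsection{Main ideas}

We first build a family on $\Z^2$, and then let it act on the faces of growing boxes.

\begin{itemize}
\item A \emph{seed} is a particular pattern of $k$ initially infected sites. It starts a Turing machine, whose space-time diagram extends to the right in a thin \emph{computation zone} (Section~\ref{sub:computation}).
\item At times of its choice, the machine sends an infinite \emph{ray} downwards. The rays form the \emph{display zone}. About $\beta(L)$ of them are sent within distance $L$ of the seed, where $\beta$ is a function that we prescribe.
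\item A \emph{target} is a pattern of $j$ sites. When a ray meets a target, an infection starts which spreads in all directions (Section~\ref{sub:coding}).
\item In a square of side $L$, the expected number of such meetings is about $L^2p^k\cdot L\beta(L)p^j$. Errors and harmful collisions are less likely. The square is therefore filled when $L^3\beta(L)p^\kappa$ exceeds $1$ (Section~\ref{sub:errors}).
\item In dimension three, the planar rules only work on top of an infected box. A box grows freely once its side reaches the above scale $L$, and reaching this scale has probability about $e^{-L}$. Each further dimension adds one exponential (Sections~\ref{sub:lift} and~\ref{sub:approx}).
\end{itemize}

Thus the critical probability on $\Z_n^d$ reveals the state of the computation after about $\log_{(r-1)}n$ steps.

\subsection{The computation zone}\label{sub:computation}

\subsubsection{The choice of the number of rays}

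We first slow down the sequence $(\gamma_m)$.

\begin{lem}\label{lem:profile}
There is a function $b:\N\to\N$, computable in time polynomial in its argument, such that $b(i+1)-b(i)\in\{0,1\}$, $b(i)\le i/2$, and
\[
\Acc_{i\to\infty}\bigl(b(i)/i\bigr)=[\liminf\gamma_m,\limsup\gamma_m].
\]
\end{lem}

\begin{proof}
Fix a machine which outputs $\gamma_0,\gamma_1,\dots$, with at most one term per step. For $2^{2^s}\le i<2^{2^{s+1}}$, let $g(i)$ be the last term output during the first $s$ steps. Where this is undefined, put $g(i)=0$. Set $b(0)=0$ and
\[
b(i+1)=\begin{cases}b(i)+1&\text{if }b(i)+1\le(i+1)g(i),\\ b(i)&\text{otherwise.}\end{cases}
\]
Only the last assertion needs a proof. Let $N=2^{2^s}$, let $g$ be the value of $g(i)$ on $[N,N^2)$, and put $u_i=b(i)-gi$. In the first case above $u_{i+1}\in[u_i,0]$, and in the second $u_{i+1}\in(-1,u_i]$. So $\min(u_N,-1)\le u_i\le\max(u_N,0)$ for $N\le i\le N^2$.

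It follows that on this range $b(i)/i$ is within $1/N$ of the interval between $b(N)/N$ and $g$, and that $|b(N^2)/N^2-g|\le1/N$. The successive values of $g$ run through the sequence $(\gamma_m)$, with repetitions. Hence $b(i)/i$ and $\gamma_m$ have the same lower and upper limits. The increments of $b(i)/i$ tend to $0$, so its accumulation set is an interval.
\end{proof}

For $L\ge1$, define
\[
\beta(L)=2^{b(\lfloor\log_2L\rfloor)},\qquad \pi(L)=\bigl(L^3\beta(L)\bigr)^{-1/\kappa}.
\]
The lemma gives
\begin{equation}\label{eq:beta}
1\le\beta(L)\le\sqrt L,\qquad \beta(L)\le\beta(L')\le2\beta(L)L'/L\quad\text{for }L\le L',
\end{equation}
and, as $L\to\infty$ through the integers,
\begin{equation}\label{eq:acc}
\Acc\Bigl(\frac{-\log\pi(L)}{\log L}\Bigr)=\Acc\Bigl(\frac{3+b(i)/i}{\kappa}\Bigr)=I.
\end{equation}

\subsubsection{The machine}

Consider a Turing machine with one tape indexed by $\N$, initially blank. It never returns to its initial state, and it has a \emph{signal} state which it only uses on cell $0$. It works in rounds $s=1,2,\dots$, keeping $s$ in binary. In round $s$ it computes $i=\lfloor\log_2s\rfloor$ and $b(i)$. If $2^{i-b(i)}$ divides $s$, it then enters the signal state once.

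Round $s$ uses time and space polynomial in $\log s$, and exactly $2^{b(i)}$ of the rounds in $[2^i,2^{i+1})$ give a signal. Let $B(T)$ be the number of signals up to time $T$, and $w(T)$ the largest cell visited up to time $T$. At time $T$ the machine is in round $T^{1-o(1)}$, so \eqref{eq:beta} gives
\begin{equation}\label{eq:machine}
B(T)=\beta(T)\,T^{o(1)},\qquad w(T)=T^{o(1)}.
\end{equation}

\subsubsection{The diagram}

We record the run in a partial labelling $\Delta$ of $\Z^2$ by a finite set of \emph{types}. For $t\ge0$ and $0\le y\le w(t)$, position $(t,y)$ carries a \emph{cell type}. It consists of the symbol in cell $y$ at time $t$, the state of the head if it is there, and two flags telling whether $y=0$ and whether $y=w(t)$. The cell type at $(0,0)$ occurs nowhere else and is denoted by $*$. If there is a signal at time $t$, all positions $(t,y)$ with $y<0$ carry the \emph{ray type} $\downarrow$. We add a \emph{target type} $\circ$, which does not occur in $\Delta$.

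The diagram is generated from $*$ by finitely many translation-invariant \emph{deductions}.
\begin{itemize}
\item From the cell types at those of $(t,y-1),(t,y),(t,y+1)$ which lie in the tape, deduce the type at $(t+1,y)$, if that cell exists, according to the transition table. When one of the three positions is absent from the premises, the flags of the premises must show that it lies outside the tape.
\item From a signal or a ray at $(t,y)$, deduce a ray at $(t,y-1)$.
\end{itemize}
Thanks to the flags, the deductions are \emph{sound}: wherever the premises of a deduction occur in $\Delta$, its conclusion occurs too. The type $\circ$ plays no part in them.

\subsection{Coding with two states}\label{sub:coding}

Let $S=\{1,2,4,\dots,D\}\times\{0\}$, where $D$ is a power of two chosen so that $S$ can be partitioned into sets $G_\tau$, one for each type $\tau$, with
\[
|G_*|=k,\qquad |G_\circ|=j,\qquad |G_\tau|=\kappa\quad\text{for the other types}.
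\]
We put $(1,0)$ and $(D,0)$ in $G_\downarrow$. The nonzero differences of powers of two are distinct, so two distinct translates of $S$ share at most one site.

A \emph{mark} at $z\in\Z^2$ is a pair $(z,\tau)$, and its \emph{glyph} is $z+G_\tau$. Put $M=3D$. The \emph{construction} issued from $v\in\Z^2$ consists of the marks $(v+Mu,\tau)$, where $u$ carries the type $\tau$ in $\Delta$. The union of their glyphs is denoted by $v+\Sigma$. A translate of $S$ meets at most one glyph of a given construction, because $M>2D$. Therefore:
\begin{equation}\label{eq:code}
\parbox{0.82\textwidth}{If the construction has a mark at $z$, then $(v+\Sigma)\cap(z+S)$ is the glyph of this mark. Otherwise this intersection has at most one site.}
\end{equation}

Let $F=G_\downarrow\cup G_\circ$, and call its translates \emph{fuses}. The planar family $\U_2$ has two kinds of rules.
\begin{itemize}
\item \emph{Computation rules.} For each deduction, with premises $\tau_i$ at $u_i$ and conclusion $\tau$ at $u$, take the rules $\bigcup_i(Mu_i+G_{\tau_i})\Rightarrow y$ for all $y\in Mu+G_\tau$.
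\item \emph{Flood rules.} Take the rules $F\Rightarrow y$ for all $|y|\le D+1$.
\end{itemize}

\begin{lem}\label{lem:flood}
If $Q\subset\Z^2$ is a box and $[A]_Q$ contains a fuse, then $Q$ is filled.
\end{lem}

\begin{proof}
A fuse $z+F$ lies in $Q$ exactly when the segment $z+(\{1,\dots,D\}\times\{0\})$ does. Once this fuse is infected, the flood rules infect the segment and the parts lying in $Q$ of its four unit translates. The segments contained in $Q$ are connected by unit translations and cover $Q$.
\end{proof}

\subsection{Errors and collisions}\label{sub:errors}

\begin{prop}\label{prop:plane}
Fix $0<\delta\le1/100$, and let $Q\subset\Z^2$ be a square of side $L\to\infty$.
\begin{enumerate}
\item If $p=\pi(L)^{1+\delta}$, then $[A]_Q$ contains a fuse with probability $O(L^{-\delta})$.
\item If $p=\pi(L)^{1-\delta}$, then $Q$ is filled with probability tending to $1$.
\end{enumerate}
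\end{prop}

Write $\pi=\pi(L)$ and $a=L\beta(L)$. Since $L\le a\le L^{3/2}$, we have
\begin{equation}\label{eq:scales}
L^2a\,\pi^\kappa=1,\qquad a\le\pi^{-3\kappa/7},\qquad L^3\le\pi^{-\kappa}.
\end{equation}
A \emph{seed} is a position $v$ such that $v+G_*\subset A\cap Q$.

\begin{proof}[Proof of (1)]
We show that with high probability the infection stays inside
\[
X=(A\cap Q)\cup\bigcup_{v\text{ seed}}(v+\Sigma).
\]
We only consider the $O(L^2)$ positions $z$ such that $z+S$ meets $Q$. A seed $v$ \emph{reaches} $z$ if $v+\Sigma$ meets $z+S$. By \eqref{eq:machine}, $|\Sigma\cap[-2L,2L]^2|\le aL^{o(1)}$. So for a given $z$ there are at most $aL^{o(1)}$ possible positions for a seed which reaches it.

\emph{Step 1: four unlikely events.} The glyphs $v+G_*$ of $i$ distinct seeds cover at least $ik-\binom i2$ sites. By \eqref{eq:scales}, $L^2ap^\kappa\le L^{-3\delta}$. We apply the union bound to the following events.

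\begin{itemize}
\item[$E_1$:] Two distinct seeds have second coordinates differing by at most $M(w(2L)+2)$. The probability is at most $L^{3+o(1)}p^{2k-1}\le L^{-3\delta+o(1)}$.
\item[$E_2$:] The set $A\cap Q$ contains a glyph of size $\kappa$. The probability is $O(L^2p^\kappa)=O(L^{-3\delta})$.
\item[$E_3$:] Some $z$ is reached by $12$ distinct seeds. The probability is at most
\[
L^{2+o(1)}a^{12}p^{12k-66}\le L^{o(1)}\pi^{-2\kappa/3-36\kappa/7+6\kappa-66}\le L^{o(1)}\pi^{\kappa/10}\le L^{-3/10+o(1)}.
\]
Here we used $4\kappa/21-66\ge\kappa/10$.
\item[$E_4$:] For some $1\le i\le11$, some $z$ is reached by $i$ distinct seeds, and $z+S$ contains $j+1-i$ sites of $A\cap Q$ outside the glyphs $v+G_*$ of these seeds. For each $i$ the probability is at most
\[
L^{2+o(1)}a^ip^{ik-\binom i2+j+1-i}=L^{2+o(1)}ap^\kappa\prod_{h=1}^{i-1}\bigl(ap^{k-h-1}\bigr)\le L^{-3\delta+o(1)}.
\]
Indeed $k-11\ge3\kappa/7$, so each factor of the product is at most $1$.
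\end{itemize}

The total probability is $O(L^{-\delta})$. Assume that none of these events occurs. Call a mark \emph{genuine} if it belongs to the construction issued from a seed.

\emph{Step 2: no false glyph appears.} Suppose that $z$ is reached by exactly $i\ge1$ seeds, and that $i_0$ of their constructions have a mark at $z$. We have $i\le11$, since $E_3$ fails. Since $E_4$ fails, at most $j-i$ sites of $X\cap(z+S)$ lie in no construction. By \eqref{eq:code}, the constructions with no mark at $z$ contribute at most $i-i_0$ sites. Thus
\begin{equation}\label{eq:stray}
\parbox{0.82\textwidth}{at most $j-i_0$ sites of $X\cap(z+S)$ lie outside the glyphs of the genuine marks at $z$.}
\end{equation}

We claim that if $\tau\ne\circ$ and $z+G_\tau\subset X\cap Q$, then $(z,\tau)$ is genuine. First, some seed reaches $z$. Otherwise the glyph would lie in $A\cap Q$, so $\tau=*$ because $E_2$ fails, and $z$ would be a seed reaching itself. Now if $(z,\tau)$ were not genuine, its glyph would be disjoint from those of the genuine marks at $z$. As $|G_\tau|\ge k>j$, this contradicts \eqref{eq:stray}.

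It follows that $X\cap Q$ contains no fuse. Indeed, if $z+F\subset X\cap Q$, then $(z,\downarrow)$ is genuine and $i_0\ge1$. No genuine mark has type $\circ$, so the $j$ sites of $z+G_\circ$ contradict \eqref{eq:stray}.

\emph{Step 3: the infection does not leave $X$.} No flood rule applies to $X\cap Q$. Suppose that a computation rule applies. By Step 2, its premises are genuine marks. If there are several premises, they have cell types, lie within distance $2M$ of each other, and correspond to times at most $2L$ in their constructions. Since $E_1$ fails, they all belong to the same construction. By soundness, the conclusion belongs to it too. Hence $[A]_Q\subset X\cap Q$, which contains no fuse.
\end{proof}

\begin{proof}[Proof of (2)]
Take $Q=[0,L)^2$ and
\[
V=M\Z^2\cap\bigl([0,L/4]\times[L/2,3L/4]\bigr),\qquad Z=M\Z^2\cap\bigl([0,L/2]\times[0,L/4]\bigr).
\]
For $v\in V$ and $z\in Z$, write $v\sim z$ if $z_1=v_1+Mt$ for a signal time $t\le L/(4M)$. Let $W$ be the number of pairs $v\sim z$ such that $v$ is a seed and $z+G_\circ\subset A$.

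For such a pair and large $L$, the computation zone of $v$ up to time $t$ lies in $Q$, and so does the ray down to $z$. The computation rules infect them, so $z+F\subset[A]_Q$. By Lemma~\ref{lem:flood}, it suffices to show that $\Prob(W>0)\to1$.

The glyphs $v+G_*$ and $z+G_\circ$ are pairwise disjoint, so their events are independent. By \eqref{eq:beta} and \eqref{eq:machine}, each $v$ is related to $aL^{o(1)}$ positions $z$, and each $z$ to at most $aL^{o(1)}$ positions $v$. Therefore
\[
\E W=L^{2+o(1)}ap^\kappa\ge L^{3\delta-o(1)},\qquad
\operatorname{Var}W\le\E W\,\bigl(1+aL^{o(1)}(p^j+p^k)\bigr).
\]
Since $(1-\delta)j\ge0.49\kappa>3\kappa/7$, the last factor tends to $1$. Chebyshev's inequality concludes the proof.
\end{proof}

\subsection{From the plane to higher dimensions}\label{sub:lift}

A \emph{block} is a cube of side $D$. We identify each coordinate hyperplane of $\Z^m$ with $\Z^{m-1}$ by keeping the remaining coordinates in their order. For $m\ge3$, the family $\U_m$ on $\Z^m$ consists of all sets $P\cup K$ obtained as follows:
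\begin{itemize}
\item $e$ is one of the $2m$ vectors $\pm e_1,\dots,\pm e_m$;
\item $P$ is a rule of $\U_{m-1}$, placed in the hyperplane $e^\perp$;
\item $K$ is a block which contains $-e$ and lies in $\{x:\langle x,e\rangle\le-1\}$.
\end{itemize}
We call $K$ the \emph{support} of the rule. Whenever a set $Q$ is regarded as a subset of a hyperplane, the notation $[A]_Q$ and the word ``filled'' refer to $\U_{m-1}$.

\begin{lem}\label{lem:lift}
Let $m\ge3$.
\begin{enumerate}
\item If a box with all sides at least $D$ is infected, and the layer adjacent to one of its faces is filled, then this layer becomes infected, using only sites of the box and of the layer.
\item For every box $Q$ and every hyperplane $\Pi$ orthogonal to an axis, $[A]_Q\cap\Pi\subset[A]_{Q\cap\Pi}$.
\item The family $\U_m$ is critical. So is the family obtained by regarding it as a family on $\Z^d$, for any $d>m$.
\end{enumerate}
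\end{lem}

\begin{proof}
(1) Every site of the layer has a support inside the box.

(2) It suffices to show that the trace of a rule $P\cup K$ on a coordinate hyperplane $\Pi\ni0$ contains a rule of $\U_{m-1}$. If $\Pi=e^\perp$, the trace is $P$. Otherwise $e\in\Pi$, and $K\cap\Pi$ is a block of $\Pi$ which contains $-e$ but not $0$. If $m=3$, its row through $-e$ contains a fuse $z+F$ with $|z|\le D+1$, and this is a flood rule. If $m\ge4$, then by induction $P\cap\Pi$ contains a rule $P'$ of $\U_{m-2}$, and $P'\cup(K\cap\Pi)$ is a rule of $\U_{m-1}$.

(3) By the proof of (2), every rule meets every coordinate hyperplane. So all the directions $\pm e_i$ are stable, and every open hemisphere contains one of them.

Now let $u$ have no zero coordinate. We find a rule in $\{\langle x,u\rangle<0\}$ by induction on $m$. For $m=2$, one of the flood rules $F$ and $F-(D+1,0)$ works. For $m\ge3$, take $e=\operatorname{sign}(u_m)e_m$, take $P$ by induction, and take for $K$ the block with corner $-e$ which extends against $u$ in each coordinate. Thus the set of stable directions has empty interior. Both arguments remain valid in $\Z^d$.
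\end{proof}

\subsection{Approximating the critical probability}\label{sub:approx}

In this section $0<\delta\le1/100$ is fixed and $L\to\infty$.

\subsubsection{The upper bound}

\begin{prop}\label{prop:upper}
Let $m\ge3$, $L=\lceil\log_{(m-2)}n\rceil$, $\ell=\lceil L^{1-2\delta}\rceil$ and $p=\pi(\ell)^{1-\delta}$. There is $c>0$ such that, for large $n$, a cube of side $n$ in $\Z^m$ is filled with probability at least $1-e^{-n^c}$.
\end{prop}

\begin{proof}
Let $\phi_i(s)$ be the probability that a cube of side $s$ in $\Z^i$ is not filled. Define
\[
s_2=L^{1-\delta},\qquad s_i=\exp\bigl(s_{i-1}^{\,i-2}(\log L)^2\bigr)\quad(i\ge3).
\]
We have $\log s_3=L^{1-\delta+o(1)}$, and $\log\log s_i\le(i-1)\log s_{i-1}$ for $i\ge4$. Hence $\log_{(m-2)}s_m\le L^{1-\delta+o(1)}$, and $n\ge s_m$ for large $n$. It is therefore enough to prove by induction on $i$ that, for some $c_i\in(0,1)$ and all large $L$,
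\begin{equation}\label{eq:upper}
\phi_i(s)\le\exp(-s^{c_i})\qquad\text{for all }s\ge s_i.
\end{equation}

Let $i=2$. By Proposition~\ref{prop:plane}(2), a square of side $\ell$ is filled with probability at least $1/2$. Lemma~\ref{lem:flood} then gives $\phi_2(s)\le2^{-\lfloor s/\ell\rfloor^2}$. For $s\ge s_2$ we have $\ell\le2s^{1-\delta}$, so \eqref{eq:upper} holds with $c_2=\delta$.

Let $i\ge3$. A box of $\Z^i$ with sides in $[D,s]$ is filled by a suitable set of $O(s^{i-2})$ sites. In the plane one fuse suffices, and in dimension $i$ one uses a block followed by at most $is$ layers, by Lemma~\ref{lem:lift}(1).

Consider a cube of side $H\ge s_{i-1}$. By the previous remark, its corner cube of side $\lceil s_{i-1}\rceil$ is filled with probability at least $\exp(-O(s_{i-1}^{\,i-2}\log L))$. To pass from a corner cube of side $s$ to one of side $s+1$, we add $i$ layers. Each is a union of at most $2^{i-1}$ cubes of dimension $i-1$ and side $s$. By the induction hypothesis, all these layers are filled with probability at least
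\[
1-\sum_{s\ge s_{i-1}}i2^{i-1}\exp(-s^{c_{i-1}})\ge\frac12,
\]
independently of the first corner cube. Hence $1-\phi_i(H)\ge s_i^{-1/4}$ for all $H\ge s_{i-1}$.

Finally take a cube of side $s\ge s_i$, and put $H=\lceil\sqrt s\rceil\ge s_{i-1}$. The cube contains at least $s$ disjoint subcubes of side $H$. Suppose that one of them is filled, and that all its $(i-1)$-dimensional subcubes of side $H$ are filled, ``its'' referring to the large cube. Then the filled subcube grows layer by layer to the whole cube. Thus
\[
\phi_i(s)\le\exp(-s^{3/4})+is^i\exp(-H^{c_{i-1}}),
\]
which gives \eqref{eq:upper} with $c_i=c_{i-1}/3$.
\end{proof}

\subsubsection{Clusters}

Let $\rho\ge D$ bound the norms of the sites of all rules of all the families $\U_m$, and put $R=2\rho+2$. An infected site is \emph{solid} if it belongs to a fully infected block. A \emph{cluster} is a connected component of solid sites, two sites being adjacent when their distance is at most $R$. We write $x\leftrightarrow_Qy$ if $x$ and $y$ lie in the same cluster of $[A]_Q$. This is an increasing event.

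We build $[A]_Q$ from the empty set one site at a time, starting with the sites of $A\cap Q$. For each later site we record a rule that infects it, and hence a support.

\begin{lem}\label{lem:local}
Let $m\ge3$, and let $\Gamma$ be a cluster at some stage of this process. Let $W$ be the set of sites of $Q$ within distance $R/2$ of $\Gamma$. Then $\Gamma$ is contained in a cluster of $[A]_W$.
\end{lem}

\begin{proof}
Let $Y$ be the set of sites outside $A$, infected by this stage, whose support lies in $\Gamma$. Let $y\in Y$, and let $y'$ be a site used by the rule that infects $y$. Both lie within distance $\rho+1=R/2$ of $\Gamma$, and so belong to $W$. If $y'\notin A$, its support is within distance $\rho+2\le R$ of $\Gamma$, so $y'\in Y$. By induction on the order of infection, $Y\subset[A]_W$.

Every site of $\Gamma$ outside $A$ is adjacent to its support, and so belongs to $Y$. Hence $\Gamma\subset[A]_W$. Since $\Gamma$ is a connected union of blocks, the lemma follows.
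\end{proof}

\subsubsection{The lower bound}

Put $N_3=L$ and $N_{m+1}=\exp(N_m)$.

\begin{prop}\label{prop:lower}
Let $m\ge3$ and $p=\pi(L)^{1+\delta}$.
\begin{itemize}
\item[$(\mathrm A_m)$] There is $\eta=\eta_m(L)\to0$ such that $\Prob(x\leftrightarrow_Qy)\le\eta^{1+|x-y|}$ for every box $Q\subset\Z^m$ with sides at most $N_m$ and all $x,y\in Q$.
\item[$(\mathrm B_m)$] Let $Q$ be a box of $\Z^m$ with sides at most $N_{m+1}$, or a torus $\Z_n^m$ with $4N_m\le n\le N_{m+1}$. For large $L$, the probability that $[A]_Q$ has a cluster of diameter at least $N_m/3$ is at most $N_{m+1}^{-m-1}$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Proof of $(\mathrm A_3)$.} Choose an axis along which $x$ and $y$ differ by $|x-y|$. Consider the $1+|x-y|$ planes orthogonal to this axis, from $x$ to $y$. If $x\leftrightarrow_Qy$, their cluster meets at least $(1+|x-y|)/R$ of these planes. For each such plane $\Pi$, Lemma~\ref{lem:lift}(2) shows that $[A]_{Q\cap\Pi}$ contains a square of side $D$, and hence a fuse.

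These events are independent for distinct planes. By Proposition~\ref{prop:plane}(1), each has probability at most $CL^{-\delta}$ for some constant $C$. Summing over the sets of planes, we obtain $(\mathrm A_3)$ with $\eta=2(CL^{-\delta})^{1/R}$.

\emph{$(\mathrm A_m)$ implies $(\mathrm B_m)$.} This is the argument of~\cite{AL88}. Write $N=N_m$. Adding one infected site only creates solid sites within distance $D$ of it. So it changes the largest diameter of a cluster from $\lambda$ to at most $2\lambda+2R+2D$.

If $[A]_Q$ has a cluster of diameter at least $N/3$, then at some stage there is a cluster whose diameter lies in $[N/3,2N/3+2R+2D]$. By Lemma~\ref{lem:local}, there is a box $Q'$, the intersection of $Q$ with a cube of side $\lfloor N\rfloor$, and there are $x,y\in Q'$ such that $|x-y|\ge N/3$ and $x\leftrightarrow_{Q'}y$. The probability of this is at most $(2e^N)^mN^{2m}\eta^{N/3}$. As $\eta\to0$, it is eventually smaller than $e^{-(m+1)N}$.

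\emph{$(\mathrm A_m)$ and $(\mathrm B_m)$ imply $(\mathrm A_{m+1})$.} First let $Q\subset\Z^m$ be a box with sides at most $N_{m+1}$, and let $x\in Q$. Suppose that the cluster of $x$ has diameter less than $N_m/3$. By Lemma~\ref{lem:local}, it is already connected in the closure of a fixed box around $x$ with sides at most $N_m$. Hence
\begin{equation}\label{eq:chi}
\sum_{y\in Q}\Prob(x\leftrightarrow_Qy)\le N_{m+1}^{m}\,N_{m+1}^{-m-1}+\sum_{y\in\Z^m}\eta^{1+|x-y|}\eqqcolon\chi,
\end{equation}
and $\chi\to0$.

Now let $Q\subset\Z^{m+1}$ have sides at most $N_{m+1}$, and suppose that $x\leftrightarrow_Qy$. Cut $Q$ into slices $Q\cap\Pi$ orthogonal to an axis along which $x$ and $y$ differ by $|x-y|$. By Lemma~\ref{lem:lift}(2), a solid site of $[A]_Q$ is solid in the closure $[A]_{Q\cap\Pi}$ of its slice. So there are distinct clusters $\Gamma_0,\dots,\Gamma_h$ of slices, and sites $x_i,y_i\in\Gamma_i$, such that
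\[
x_0=x,\qquad y_h=y,\qquad |y_i-x_{i+1}|\le R\quad(0\le i<h).
\]
Necessarily $h\ge|x-y|/R$.

By Lemma~\ref{lem:local}, the connection from $x_i$ to $y_i$ in their slice is guaranteed by the sites of $A$ in that slice within distance $R/2$ of $\Gamma_i$. These sets are pairwise disjoint, because distinct clusters of one slice are at distance greater than $R$. The van den Berg--Kesten inequality~\cite{BK85} states that, under a product measure, the probability that increasing events occur on disjoint sets of sites is at most the product of their probabilities. Summing over the $x_i$ and $y_i$ and using \eqref{eq:chi}, we get, with $C=(2R+1)^{m+1}$ and for large $L$,
\[
\Prob(x\leftrightarrow_Qy)\le\sum_{h\ge|x-y|/R}\chi\,(C\chi)^h\le2\chi\,(C\chi)^{|x-y|/R}.
\]
This is $(\mathrm A_{m+1})$, with $\eta=\max\bigl(2\chi,(C\chi)^{1/R}\bigr)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
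Put $m=r+1\le d$, and let $\U$ be the family $\U_m$ regarded as a family on $\Z^d$. It is critical by Lemma~\ref{lem:lift}(3). The torus $\Z_n^d$ is a disjoint union of $n^{d-m}$ copies of $\Z_n^m$, which evolve independently.

Let $L=\lceil\log_{(r-1)}n\rceil$ and $\ell=\lceil L^{1-2\delta}\rceil$. For large $n$ we have $4N_m\le n\le N_{m+1}$. A filled copy is a single cluster, of diameter larger than $N_m/3$. So by $(\mathrm B_m)$, at $p=\pi(L)^{1+\delta}$ the torus is filled with probability tending to $0$. By Proposition~\ref{prop:upper}, at $p=\pi(\ell)^{1-\delta}$ all the copies are filled with probability at least $1-n^de^{-n^c}$. Hence, for large $n$,
\[
\pi(L)^{1+\delta}\le p_c(\Z_n^d,\U)\le\pi(\ell)^{1-\delta}.
\]
By \eqref{eq:beta}, $\pi(\ell)\le(2L^{8\delta})^{1/\kappa}\pi(L)$. Since $\delta$ can be taken arbitrarily small,
\[
p_c(\Z_n^d,\U)=\pi\bigl(\lceil\log_{(r-1)}n\rceil\bigr)^{1+o(1)}.
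\]
This is $(\log_{(r-1)}n)^{-\Theta(1)}$, so the resistance of $\U$ is $r$. The integer $L$ takes every large value as $n$ varies, and \eqref{eq:acc} gives $\Lim(\U)=I$.
\end{proof}

\begin{cor}\label{cor:main}
Let $2\le r<d$, and consider the critical families on $\Z^d$ of resistance $r$.
\begin{enumerate}
\item Some of them are chaotic.
\item A real $\alpha\in(0,7/2000]$ is the exponent of one of them if and only if it is limit-computable.
\item Deciding whether such a family has an exponent is $\Pi_3$-hard, and in particular undecidable.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $\kappa=1000$ and $I=[3/\kappa,7/(2\kappa)]$. For (2), note that the windows $[3/\kappa,7/(2\kappa)]$ with $\kappa\ge1000$ cover $(0,7/2000]$. Then apply Proposition~\ref{prop:constraint} and Theorem~\ref{thm:main}.

For (3), note that the construction computes $\U$ from a program for $(\gamma_m)$, and that $\U$ has an exponent exactly when $(\gamma_m)$ converges. Finiteness of a recursively enumerable set is $\Sigma_2$-complete~\cite{Rog87}. So every $\Pi_3$ statement can be effectively put in the form ``all the sets $W_0,W_1,\dots$ are finite'', with the $W_i$ uniformly enumerable. Enumerate them in parallel. Output $0$ at every stage, and output $2^{-i-1}$ whenever a new element of $W_i$ appears. The resulting sequence converges if and only if the statement holds.
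\end{proof}

\section{Dependence on the class of the family}\label{sec:plane}

For supercritical families, the phenomenon already occurs in the plane. Following~\cite{BSU15}, we measure their speed by
\[
p_c(\Z^2,\U,t)=\inf\{p:\Prob_p(0\in A_t)\ge1/2\}.
\]
It is proved there that $p_c(\Z^2,\U,t)=t^{-\Theta(1)}$ for every supercritical family.

\begin{thm}\label{thm:plane}
Let $\kappa\ge1000$ be an integer, and let $I\subset[3/\kappa,7/(2\kappa)]$ be a computably approached interval. There is a supercritical family $\U$ on $\Z^2$ such that
\[
\Acc_{t\to\infty}\Bigl(\frac{-\log p_c(\Z^2,\U,t)}{\log t}\Bigr)=I.
\]
\end{thm}

\begin{proof}
Take $\U=\U_2$. A single fuse infects the whole plane, so no direction is stable and $\U$ is supercritical. Fix $0<\delta\le1/100$.

Let $Q$ be the square of side $L=2\rho t+1$ centred at the origin, and let $p=\pi(L)^{1+\delta}$. If $0\in A_t$, then $0\in[A]_Q$. In the proof of Proposition~\ref{prop:plane}(1) we saw that $[A]_Q\subset X$ with probability $1-O(L^{-\delta})$. Moreover $\Prob(0\in X)\le p+aL^{o(1)}p^k$, which tends to $0$ by \eqref{eq:scales}. So $\Prob(0\in A_t)\to0$.

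Now let $L=\lfloor t/4\rfloor$ and $p=\pi(L)^{1-\delta}$. With probability tending to $1$, the variable $W$ in the proof of Proposition~\ref{prop:plane}(2) is positive. The computation and the ray advance by one mark per step, so a fuse is then infected in $[0,L)^2$ by time $L$. At each further step the flood rules infect the unit translates of every infected fuse. The origin is therefore infected by time $3L+1\le t$.

By \eqref{eq:beta}, in both cases $\pi(L)$ is within a constant factor of $\pi(t)$. Hence $p_c(\Z^2,\U,t)=\pi(t)^{1+o(1)}$, and the theorem follows from \eqref{eq:acc}.
\end{proof}

\end{document}
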